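\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Bet}{Beta}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ess}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\hmu}{\widehat\mu}
\begin{document}

\title{Sharp Guarantees for Tyler's M-estimator\\ with Unknown Center via Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
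\maketitle

\begin{abstract}
Tyler's M-estimator recovers the shape of a $p$-dimensional elliptical distribution without moment assumptions. Franks and Moitra proved that $O(p\log^2p/\eps^2)$ samples give spectral error $\eps$, and Lau and Ramachandran removed the logarithms. Both theorems assume that the center is known and that the sample size $n$ is a large multiple of $p$, and neither identifies the constant in the error.

We remove these three limitations for the estimator that appends a coordinate $1$ to each sample and solves Tyler's equation in dimension $p+1$. For every center and every radial law it needs $O(p/\eps^2)$ samples. Whenever $p$ and $n-p$ tend to infinity, at any rates, its error is asymptotic to $(1-\sqrt{p/n})^{-2}-1$, which is the error of the sample covariance of centered Gaussian data. In contrast, the standard joint estimator of Hettmansperger and Randles can need $\Omega(p^2/\eps^2)$ samples. If an adversary chooses the radii, then $O(p/\eps^2)$ samples still suffice for a suitable choice of center, but the threshold for bounded distortion moves from $n=p$ to $n=2p$.
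\end{abstract}

\section{Introduction}

The \emph{shape matrix} $\Sigma$ of an elliptical distribution on $\RR^p$ describes the ellipsoids on which the distribution is built. It is proportional to the covariance matrix when that exists, and it stays meaningful when the tails are too heavy. Tyler \cite{Tyler87} introduced an estimator of $\Sigma$ that uses only the directions of the samples as seen from the center, so its law does not depend on their distances from the center. We normalize shapes to have trace $p$ and measure the accuracy of an estimate $\tS$ by
$$\err(\tS)=\|I_p-\Sigma^{1/2}\tS^{-1}\Sigma^{1/2}\|_{op}.$$

The main theorem of Franks and Moitra \cite[Theorem 1.1]{FM} states that Tyler's M-estimator has error at most $\eps$ with high probability once $n\ge Cp\log^2p/\eps^2$. Lau and Ramachandran \cite{LR} improved this to the optimal order $n\geq Cp/\eps^2$. Earlier, D\"umbgen \cite{Dumbgen} had obtained the order $\sqrt{p/n}$ asymptotically as $p/n\to0$. For $p/n\to\gamma\in(0,1)$, the estimator is known to be close to a sample covariance matrix \cite{ZCS,RKN}.

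These results on Tyler's estimator take the center as known. The assumption matters: a small error in the center changes the directions of nearby samples completely, and an arbitrary radial law can put many samples nearby. There are two usual remedies. One is to take differences of samples. Disjoint pairs keep the order $p/\eps^2$ but halve the sample; the version with all pairs was analyzed in \cite{Dumbgen} for $p/n\to0$. The other is to solve for center and shape together \cite{Tyler87,HR}. A high-dimensional variant of this is studied in \cite{YFZ}, under conditions on both $\Sigma$ and the radial law. This leaves three questions.
\begin{enumerate}
\item Does a joint estimator of center and shape satisfy the optimal bound for every radial law?
\item Does an unknown center cost even a constant factor, and what happens when $n$ is close to $p$?
\item With a known center, the theorems of \cite{FM,LR} hold even if an adversary chooses the distances from the center. How much of this survives when the center is unknown?
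\end{enumerate}

We answer all three. Our main object is the \emph{lifted Tyler estimator}, obtained by solving Tyler's equation for the vectors $(x_i,1)\in\RR^{p+1}$. It returns a center $\hmu$, a scatter matrix $S$, and the shape $\hS=pS/\tr S$ (Definition~\ref{dfn:lift}). The lifting is due to Kent and Tyler \cite{KT91}, and $(\hmu,S)$ is the maximum likelihood estimator of the multivariate Cauchy model. Our contribution is its analysis for arbitrary elliptical data. Throughout, $p\ge2$, and $C,c>0$ are absolute constants that may change from line to line.

\begin{thm}[Sample complexity in spectral norm]\label{thm:samples}
Let $0<\eps\le1$. Given $n\ge Cp/\eps^2$ samples from an elliptical distribution with unknown center $\mu$ and shape $\Sigma$, the lifted Tyler estimator satisfies
$$\err(\hS)\le\eps\qquad\text{and}\qquad(\hmu-\mu)^TS^{-1}(\hmu-\mu)\le\eps^2$$
with probability at least $1-\exp(-cn\eps^2)$.
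\end{thm}

Our main result determines the error exactly, over the whole range of aspect ratios.

\begin{thm}[Exact error]\label{thm:exact}
Suppose $p\to\infty$ and $n-p\to\infty$. For any sequence of elliptical distributions with unknown centers, the lifted Tyler estimator satisfies
$$\frac{\err(\hS)}{(1-\sqrt{p/n})^{-2}-1}\longrightarrow1\qquad\text{in probability.}$$
\end{thm}

The denominator is asymptotic to $2\sqrt{p/n}$ when $n\gg p$, and to $4n^2/(n-p)^2$ when $n-p\ll n$. In every regime it is the asymptotic error of the trace-normalized sample covariance of $n$ \emph{centered Gaussian} samples. So to first order, neither the tails nor the unknown center cost anything.

We next let the radii depend on the directions in an arbitrary way. Differences of samples are then no longer elliptical. Write $\kappa(\tS)$ for the condition number of $\Sigma^{-1/2}\tS\Sigma^{-1/2}$.

\begin{thm}[Adversarial radii]\label{thm:adv}
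Let $x_i=\mu+r_i\Sigma^{1/2}v_i$, where $\mu$ is unknown, the $v_i$ are independent and uniform on $\Ess^{p-1}$, and an adversary chooses $r_1,\dots,r_n>0$ after seeing them.
\begin{enumerate}
\item One can choose a center $\widehat z$ from the data so that, for $\eps\le c$ and $n\ge Cp/\eps^2$, Tyler's M-estimator of the vectors $x_i-\widehat z$ has error at most $\eps$ with probability at least $1-\exp(-cn\eps^2)$.
\item If $p\to\infty$ and $p/n\to\gamma\in(0,1/2)$, then with probability tending to one the lifted estimator exists and
$$\kappa(\hS)\le\Big(\frac{1+\sqrt\gamma}{\sqrt{1/2}-\sqrt\gamma}\Big)^2+o(1).$$
\item For every estimator $\tS$ and every $K\geq1$, the infimum of $\Pr[\kappa(\tS)\le K]$ over centers, shapes and adversaries is at most $\Pr[\Bin(n-1,1/2)\ge p]$. This tends to zero if $p\to\infty$ and $p/n\to\gamma>1/2$.
\end{enumerate}
\end{thm}

Finally, the choice of joint estimator matters. The Hettmansperger--Randles estimator \cite{HR} is a solution $(z,\tS)$, with $\tr\tS=p$, of
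\begin{equation}\label{eq:hr}
\sum_{i=1}^nu_i=0,\qquad\frac pn\sum_{i=1}^nu_iu_i^T=I_p,\qquad\text{where }u_i=\frac{\tS^{-1/2}(x_i-z)}{|\tS^{-1/2}(x_i-z)|}.
\end{equation}
For this estimator, the sample complexity in Theorem~\ref{thm:samples} fails by a factor of $p$.

\begin{thm}[Lower bound for the Hettmansperger--Randles estimator]\label{thm:hr}
For all $p\ge C$ and $n\ge Cp$ there is an elliptical distribution for which, with probability at least $0.9$, every solution of \eqref{eq:hr} has $\err(\tS)\ge c\min\{1,p/\sqrt n\}$.
\end{thm}

\begin{rem}[Scope]
The order $p/\eps^2$ is optimal already for centered Gaussians \cite{FM,LR}. For elliptical data that order can also be reached by applying \cite{LR} to differences of disjoint pairs. Theorem~\ref{thm:exact} cannot be reached this way, since the paired estimator has only $n/2$ samples and does not exist for $n\le2p$. The lifted estimator is computed by Tyler's iterative procedure in dimension $p+1$; we do not bound the number of iterations. We do not know a polynomial time algorithm for the center in the first part of Theorem~\ref{thm:adv}, and we do not treat bounded $n-p$.
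\end{rem}

\section{Tyler's M-estimator and lifting}

This section defines the estimator, describes it as a reweighted Gaussian sample covariance, and states the two technical theorems behind our results. We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_1$ for the operator, Frobenius and trace norms. We set
$$q=p+1,\qquad m=n-p.$$
In asymptotic arguments, ``with high probability'' means with probability tending to one. Applied to random quantities, $o(\cdot)$ and $O(\cdot)$ are meant in probability unless an event is specified.

\subsection{Elliptical distributions}

An elliptical random vector has the form $\mu+r\Sigma^{1/2}v$. Here $\Sigma$ is positive definite with trace $p$, the direction $v$ is uniform on $\Ess^{p-1}$, and the radius $r>0$ is independent of $v$. Nothing else is assumed about $r$. \emph{Tyler's equation} for nonzero vectors $y_1,\dots,y_n\in\RR^d$ is
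\begin{equation}\label{eq:tyler}
\frac dn\sum_{i=1}^n\frac{y_iy_i^T}{y_i^T\Gamma^{-1}y_i}=\Gamma .
\end{equation}
It does not change when the $y_i$ are rescaled, and it is equivariant under invertible linear maps.

\begin{thm}[Existence \cite{Tyler87,KT88}]\label{thm:exist}
If every subspace of dimension $0<k<d$ contains fewer than $kn/d$ of the $y_i$, then \eqref{eq:tyler} has a positive definite solution, unique up to a scalar.
\end{thm}

Tyler's M-estimator is the solution of trace $d$, when there is exactly one. We use the following bound only in the first part of Theorem~\ref{thm:adv}.

\begin{thm}[Theorem 1.1 of \cite{LR}]\label{thm:LR}
For $t\le c$ and $n\ge Cp/t^2$ samples from an elliptical distribution with center $0$, Tyler's M-estimator has error at most $t$ with probability at least $1-e^{-cnt^2}$.
\end{thm}

\subsection{Lifting}

\begin{dfn}[Lifted Tyler estimator]\label{dfn:lift}
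Suppose \eqref{eq:tyler} for the vectors $(x_i,1)\in\RR^q$ has a solution that is unique up to a scalar. Scale it to have last diagonal entry $1$, and write it as
$$\begin{pmatrix}S+\hmu\hmu^T&\hmu\\ \hmu^T&1\end{pmatrix}.$$
The lifted Tyler estimator consists of $\hmu$, $S$ and $\hS=pS/\tr S$.
\end{dfn}

Almost surely, any $q$ points of an elliptical sample are affinely independent. By Theorem~\ref{thm:exist} the estimator therefore exists for $n\ge p+2$. Affine maps of the $x_i$ are linear maps of the $(x_i,1)$, which gives the following reduction.

\begin{obs}\label{obs:standard}
Let $x_i=\mu+r_i\Sigma^{1/2}v_i$, and let $(\hmu_0,S_0)$ be the lifted estimator of the points $r_iv_i$. Then $\hmu=\mu+\Sigma^{1/2}\hmu_0$ and $S=\Sigma^{1/2}S_0\Sigma^{1/2}$. Hence $\kappa(\hS)$ is the condition number of $S_0$, and
\begin{equation}\label{eq:err}
\err(\hS)=\Big\|I_p-\frac{\tr(\Sigma S_0)}p\,S_0^{-1}\Big\|.
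\end{equation}
\end{obs}

For elliptical samples we condition on the radii and treat them as arbitrary fixed positive numbers. A limit that holds for every sequence of such radii holds uniformly over them, and hence also for random radii.

We pass to Gaussian vectors. Let $\chi_1,\dots,\chi_n$ be independent chi variables with $p$ degrees of freedom, independent of the data, and put
$$g_i=\chi_iv_i,\qquad a_i=\chi_i/r_i,\qquad\bar a_i=\sqrt p/r_i,\qquad y_i=(g_i,a_i)=a_i\,(r_iv_i,1).$$
Let $G$ and $Y$ be the matrices with columns $g_i$ and $y_i$, and let $W=GG^T$. The matrix $G$ is standard Gaussian. Note that $a$ depends on $G$, even for fixed radii. Let $E\subset\RR^n$ be the row space of $G$ and $E'=E+\RR a$ that of $Y$. Let $P$, $Q$ and $Q'$ be the orthogonal projections onto $E$, $E^\perp$ and $E'^\perp$.

For positive weights $w$, let $D=\diag(\sqrt{w_i})$, and let $S_w$ be the Schur complement of the last diagonal entry in $YD^2Y^T$. Then $S_w^{-1}$ is the upper left block of $(YD^2Y^T)^{-1}$, and least squares gives
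\begin{align}
\theta^TS_w\theta&=\min_{\tau\in\RR}\ \sum_iw_i(\ip\theta{g_i}-\tau a_i)^2,\label{eq:primal}\\
\varphi^TS_w^{-1}\varphi&=\min\Big\{\sum_i\lambda_i^2/w_i\ :\ Y\lambda=(\varphi,0)\Big\}.\label{eq:dual}
\end{align}
If $\Gamma$ solves \eqref{eq:tyler} for the $y_i$, we call any positive multiple of the vector $(1/y_i^T\Gamma^{-1}y_i)_i$ the \emph{Tyler weights}. They depend only on $E'$. Substituting them into \eqref{eq:tyler} gives the next observation.

\begin{obs}\label{obs:weights}
For the Tyler weights, $S_w$ is a multiple of $S_0$. All diagonal entries of the orthogonal projection onto $DE'$ equal $q/n$. Consequently, those of the projection onto $(DE')^\perp=D^{-1}E'^\perp$ equal $(m-1)/n$.
\end{obs}

\subsection{Technical contributions}

The lifted vectors are not elliptical, and they need not have the expansion on which \cite{FM,LR} rely. For instance, if $n/q$ radii are tiny and the others are huge, the lifted vectors nearly split between two complementary subspaces, and the scale of $S$ is barely determined. We show that for $n\gg p$ the scale is the only unstable parameter. We prove a contraction in the other directions, uniformly in the scale, and then find the scale by Brouwer's theorem. The result is a non-asymptotic counterpart, for the lifted estimator, of D\"umbgen's linear expansion \cite{Dumbgen}.

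\begin{thm}[Linearization]\label{thm:linear}
Fix the radii and let $\sqrt{p/n}\le t\le c$. With probability at least $1-Ce^{-nt^2}$ there is $s>0$ such that
$$\|S_0/s-I_p\|\le Ct,\qquad|\hmu_0|\le Ct\sqrt s,\qquad\Big\|S_0/s-\frac pn\sum_iv_iv_i^T\Big\|\le Ct\,(t+p^{-1/2})^{1/4}.$$
\end{thm}

When $n=O(p)$ we study the weights instead. With a known center and $p/n\to\gamma\in(0,1)$, they are all nearly equal \cite{ZCS,RKN}. After lifting, some of them can be arbitrarily small, but the following remains true.

\begin{thm}[Weights]\label{thm:weights}
Suppose $p,m\to\infty$ and $p/n\to\gamma\in(0,1]$. The following holds uniformly over all positive radii for which the lifted estimator exists, even radii that depend on the $v_i$.
\begin{enumerate}
\item If $\gamma<1$, the Tyler weights normalized by $\max_iw_i=1$ satisfy $\frac1n\sum_i(1-w_i)=o(1)$.
\item If $\gamma=1$, put $w_i^*=\frac nmQ'_{ii}$. The Tyler weights can be normalized so that $\max_i|w_i/w_i^*-1|=o(1)$. Moreover, for each fixed $\eta>0$, only $o(n/m)$ indices have $w_i^*<1-\eta$.
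\end{enumerate}
\end{thm}

The first part is proved by examining the largest weight, a device used for Maronna's estimator in \cite{CPS}. The second uses the classical passage to the complementary frame (Gale or Naimark duality), which turns $n$ vectors in dimension $p+1$ into $n$ vectors in dimension $m-1\ll n$.

\subsection{Organization of the paper}

Section~\ref{sec:samples} deduces Theorems~\ref{thm:samples} and~\ref{thm:exact} from Theorems~\ref{thm:linear} and~\ref{thm:weights}. Section~\ref{sec:adv} proves Theorem~\ref{thm:adv}. The two technical theorems are proved in Section~\ref{sec:random}. Appendix~\ref{sec:wishart} contains an estimate for nearly square Wishart matrices, and Appendix~\ref{sec:hr} proves Theorem~\ref{thm:hr}.

\section{Sample complexity bounds via lifting}\label{sec:samples}

\begin{proof}[Proof of Theorem~\ref{thm:samples}]
Apply Theorem~\ref{thm:linear} with $t$ a small constant multiple of $\eps$. Since $\tr\Sigma=p$, we have $|\tr(\Sigma S_0)/(ps)-1|\le Ct$, so \eqref{eq:err} is at most $Ct$. Also $(\hmu-\mu)^TS^{-1}(\hmu-\mu)=\hmu_0^TS_0^{-1}\hmu_0\le Ct^2$. The failure probability is at most $e^{-nt^2/2}$, because $nt^2$ exceeds a large constant.
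\end{proof}

For Theorem~\ref{thm:exact} we may pass to a subsequence and assume $p/n\to\gamma\in[0,1]$. We use two classical facts. First, for a standard Gaussian $p\times N$ matrix with $N\ge p$, each of the bounds
\begin{equation}\label{eq:DS}
\sigma_{\min}\ge\sqrt N-\sqrt p-u,\qquad\sigma_{\max}\le\sqrt N+\sqrt p+u
\end{equation}
fails with probability at most $e^{-u^2/2}$ \cite{DS}. Second, these bounds are attained to first order when $\gamma<1$, by the limiting spectral laws of \cite{MP,BY}:
\begin{equation}\label{eq:edges}
\sigma_{\min}(G)=\sqrt n-(1+o(1))\sqrt p,\qquad\sigma_{\max}(G)=\sqrt n+(1+o(1))\sqrt p .
\end{equation}
Finally, $g_i^T\Sigma g_i$ has mean $p$ and variance at most $2p^2$, so
\begin{equation}\label{eq:traceW}
\tr(\Sigma W)=(1+O(n^{-1/2}))\,np .
\end{equation}

\subsection{Many samples}

\begin{proof}[Proof of Theorem~\ref{thm:exact} for $\gamma=0$]
Put $c_i=\chi_i^2/p-1$. These variables are independent of the $v_i$, with $\EE c_i=0$, $\EE c_i^2=2/p$ and $\EE c_i^4=O(p^{-2})$. So $\frac1n\sum c_i=O((np)^{-1/2})$, $\sum c_i^2=O(n/p)$ and $\max|c_i|=O(n^{1/4}p^{-1/2})$. Lemma~\ref{lem:maximal} below, applied given the $c_i$ with $u=p$, yields
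$$\Big\|\frac Wn-\frac pn\sum_iv_iv_i^T\Big\|=\Big\|\frac pn\sum_ic_iv_iv_i^T\Big\|=O(n^{-1/2}+p^{1/2}n^{-3/4})=o(\sqrt{p/n}).$$
By Theorem~\ref{thm:linear} with $t=\sqrt{p/n}$, we get $\|S_0/s-W/n\|=o(\sqrt{p/n})$. Then \eqref{eq:traceW} gives $\tr(\Sigma S_0)/(ps)=1+o(\sqrt{p/n})$. By \eqref{eq:err} and \eqref{eq:edges}, the error is $(2+o(1))\sqrt{p/n}$.
\end{proof}

\subsection{Proportionally many samples}

The next lemma handles the trace normalization whenever $\gamma>0$.

\begin{lem}\label{lem:trace}
Let $\gamma>0$, and let $w$ be positive weights determined by $E$ and $a$, with $\frac1n\sum|w_i-1|=o(1)$. Then $\tr(\Sigma S_w)=(1+o(1))np$.
\end{lem}
\begin{proof}
The matrix $S_w$ is obtained from $\sum w_ig_ig_i^T$ by subtracting a positive semidefinite matrix of rank at most one, whose norm is at most $\|\sum w_ig_ig_i^T\|$. As $\max|g_i|^2=O(p)$ and $\|W\|=O(n)$,
$$\|S_w-W\|_1\le2\sum_i|w_i-1||g_i|^2+\|W\|=o(np).$$
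Multiplying $G$ on the left by an orthogonal matrix fixes $E$, $a$ and $w$. So the law of $S_w-W$ is invariant under orthogonal conjugation. Given its spectrum, $|\tr\Sigma(S_w-W)|$ therefore has mean at most $\frac{\tr\Sigma}p\|S_w-W\|_1$. Markov's inequality and \eqref{eq:traceW} finish the proof.
\end{proof}

Let $\gamma\in(0,1)$ and fix a small $\eta>0$. Put $n'=\lceil(1-\eta)n\rceil$ and $u_\eta=2\sqrt{n\eta\log(e/\eta)}$. By Theorem~\ref{thm:weights}, with high probability at least $n'$ of the Tyler weights lie in $[1-\eta,1]$. Writing a subscript $J$ for restriction to the samples in $J$, we get from \eqref{eq:primal} that
\begin{equation}\label{eq:sandwich}
S_w\preceq W,\qquad\lambda_{\min}(S_w)\ge(1-\eta)\min_{|J|=n'}\ \min_{|\theta|=1}\dist(G_J^T\theta,\RR a_J)^2 .
\end{equation}
There are at most $e^{u_\eta^2/4}$ sets $J$. Thus a bound that fails for each $J$ with probability at most $e^{-u_\eta^2/2}$ holds for all $J$ with high probability.

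\begin{proof}[Proof of Theorem~\ref{thm:exact} for $0<\gamma<1$]
The vector $\bar a$ is deterministic. So $\min_\theta\dist(G_J^T\theta,\RR\bar a_J)$ is the least singular value of a standard Gaussian $p\times(n'-1)$ matrix. By \eqref{eq:DS}, with high probability it is at least $\sqrt{n'-1}-\sqrt p-u_\eta$ for all $J$.

Since $\max_i|a_i/\bar a_i-1|=o(1)$, the projections onto $\RR a_J$ and $\RR\bar a_J$ differ by $o(1)$ in norm, uniformly in $J$. Replacing $\bar a$ by $a$ therefore changes the distances by $o(\sqrt n)$. Letting $\eta\to0$ in \eqref{eq:sandwich} and using \eqref{eq:edges}, we obtain
$$\lambda_{\min}(S_w)/n=(1-\sqrt\gamma)^2+o(1),\qquad\lambda_{\max}(S_w)/n\le(1+\sqrt\gamma)^2+o(1).$$
Lemma~\ref{lem:trace} and \eqref{eq:err} now give the theorem, because $(1-\sqrt\gamma)^{-2}-1\ge1-(1+\sqrt\gamma)^{-2}$.
\end{proof}

\subsection{Barely more samples than dimensions}

In this subsection $m\to\infty$ and $m/n\to0$. The least eigenvalue is now too small for additive approximations, and $m$ may be too small for a union bound over the samples. We begin with the Gaussian benchmark, proved in Appendix~\ref{sec:wishart}.

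\begin{lem}\label{lem:wishart}
The variable $\frac{m^2}{4n}\|W^{-1}\|$ tends to $1$ in probability, and its $L^k$ norm is at most $1+o(1)$ for $k=\lfloor\sqrt m\rfloor$.
\end{lem}

Next we treat the matrix $S_{\mathbf 1}$ with all weights equal to one. The difficulty is the dependence between $a$ and $G$.

\begin{lem}\label{lem:unweighted}
Let $Z=\frac{m^2}{4n}\|S_{\mathbf 1}^{-1}\|$. Then $Z\le1+o(1)$. Moreover there is an event $\Omega$ with
$$\Pr[\Omega^c]=O(n^{-2}),\qquad\EE\big[Z\,\mathbf 1\{Z>8\}\,\mathbf 1_\Omega\big]=O(m^{-2}),$$
uniformly in the fixed radii.
\end{lem}
\begin{proof}
Rescale the radii so that $|\bar a|=1$; this does not change $S_{\mathbf 1}$. Put $\Delta=|a-\bar a|/|Qa|$. For $f\in E$ we have $|\tau||Qa|\le|f-\tau a|$, and so $|f-\tau\bar a|\le(1+\Delta)|f-\tau a|$. By \eqref{eq:primal},
\begin{equation}\label{eq:Zbar}
Z\le(1+\Delta)^2\bar Z,\qquad\text{where }\bar Z=\frac{m^2}{4n}\big\|(G(I_n-\bar a\bar a^T)G^T)^{-1}\big\|.
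\end{equation}
The matrix inverted here is Wishart with $n-1$ degrees of freedom, so Lemma~\ref{lem:wishart} applies to $\bar Z$.

We bound $\Delta$. Its numerator satisfies $|a-\bar a|^2=\sum\bar a_i^2(\chi_i-\sqrt p)^2/p$, so by Minkowski's inequality $|a-\bar a|$ has $L^{16}$ norm $O(n^{-1/2})$. For the denominator, we reveal all but a few rows of $G$. These rows nearly determine $a$, while the remaining rows still randomize $Q$.

Let $\ell=\lceil n^{1/4}\rceil$. Let $G^\circ$ consist of the first $p-\ell$ rows of $G$, with columns $g_i^\circ$. Put $a_i^\circ=|g_i^\circ|/r_i$, and let $Q^\circ$ project onto $\ker G^\circ$, which has dimension $m+\ell$. By chi-squared tail bounds, outside an event of probability $O(n^{-2})$,
$$\max_i\big||g_i^\circ|^2-p\big|\le C\sqrt{n\log n},\qquad\max_i\big(|g_i|^2-|g_i^\circ|^2\big)\le2\ell,\qquad|Q^\circ\bar a|^2\ge\frac{m+\ell}{2n}.$$
These bounds imply $|a^\circ-\bar a|\le C\sqrt{(\log n)/n}$ and $|a-a^\circ|\le Cn^{-3/4}$. In particular $|Q^\circ a^\circ|^2\ge(m+\ell)/(3n)$ for large $n$.

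Given $G^\circ$, the space $\ker G$ is a uniform $m$-dimensional subspace of $\ker G^\circ$. Therefore $|Qa^\circ|^2=\frac{mR}{m+\ell}|Q^\circ a^\circ|^2$, where $\frac{mR}{m+\ell}\sim\Bet(m/2,\ell/2)$. We have
$$\EE R^{-8}=\Big(\frac m{m+\ell}\Big)^8\prod_{j=1}^8\frac{m+\ell-2j}{m-2j}=O(1),$$
so $R\ge n^{-1/4}$ outside an event of probability $O(n^{-2})$. Let $\Omega$ be the event that all these bounds hold. On $\Omega$, for large $n$,
$$|Qa|\ge\sqrt{mR/(3n)}-Cn^{-3/4}\ge\tfrac12\sqrt{mR/n}.$$
By Cauchy--Schwarz, $\Delta\mathbf 1_\Omega$ has $L^8$ norm $O(m^{-1/2})$.

Now \eqref{eq:Zbar} gives $Z\le1+o(1)$ and $\EE[Z^2\mathbf 1_\Omega]=O(1)$. If $Z>8$ then $\Delta>1$ or $\bar Z>2$, so $\Pr[\{Z>8\}\cap\Omega]=O(m^{-4})$. One more application of Cauchy--Schwarz completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact} for $\gamma=1$]
By Theorem~\ref{thm:weights} and \eqref{eq:primal}, replacing the Tyler weights by $w^*$ changes $S_w$ by a factor $1+o(1)$ in the Loewner order. So let $w_i=\frac nmQ'_{ii}$. Since $(1-\sqrt{p/n})^{-2}\sim4n^2/m^2\to\infty$, by \eqref{eq:err} it suffices to show
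$$\tr(\Sigma S_w)=(1+o(1))np\qquad\text{and}\qquad\|S_w^{-1}\|=(1+o(1))\,4n/m^2 .$$

\emph{The trace.} Put $\delta_i=|\frac nmQ_{ii}-1|$. As $Q_{ii}\sim\Bet(m/2,p/2)$, we have $\EE\delta_i=O(m^{-1/2})$. The matrix $Q-Q'$ is a projection of rank one. Hence $w_i\le1+\delta_i$ and $\frac1n\sum|w_i-1|\le\frac1n\sum\delta_i+\frac1m=o(1)$, and Lemma~\ref{lem:trace} applies.

\emph{Lower bound on $\|S_w^{-1}\|$.} Let $\theta$ be a unit eigenvector of $W$ for its least eigenvalue, and let $f=G^T\theta/|G^T\theta|$. Given $E$, the line through $f$ is uniform in $E$, so $\EE[f_i^2\mid E]=P_{ii}/p\le1/p$. Thus $\EE\sum\delta_if_i^2=o(1)$. Taking $\tau=0$ in \eqref{eq:primal} gives
$$\theta^TS_w\theta\le\lambda_{\min}(W)\sum_iw_if_i^2\le(1+o(1))\lambda_{\min}(W),$$
and Lemma~\ref{lem:wishart} gives the bound.

\emph{Upper bound on $\|S_w^{-1}\|$.} Let $k_i\in\RR^p$ consist of the first $p$ coordinates of $(YY^T)^{-1}y_i$. For a unit vector $\varphi$, put $\lambda_i=\ip{k_i}\varphi$. Then $Y\lambda=(\varphi,0)$ and $|\lambda|^2=\varphi^TS_{\mathbf 1}^{-1}\varphi$. Let $S_{(i)}$ be the matrix $S_{\mathbf 1}$ for the sample with its $i$th point removed. Since $y_i^T(YY^T)^{-1}y_i=1-Q'_{ii}$, the Sherman--Morrison formula gives
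$$S_{(i)}^{-1}=S_{\mathbf 1}^{-1}+k_ik_i^T/Q'_{ii}.$$
It follows that $\lambda_i^2/w_i\le\frac mn\|S_{(i)}^{-1}\|$, however small $w_i$ is. Fix $\eta\in(0,1)$ and let $\mathcal B=\{i:w_i<1-\eta\}$. By \eqref{eq:dual},
\begin{equation}\label{eq:loo}
\|S_w^{-1}\|\le\frac{\|S_{\mathbf 1}^{-1}\|}{1-\eta}+\frac mn\sum_{i\in\mathcal B}\|S_{(i)}^{-1}\| .
\end{equation}
Apply Lemma~\ref{lem:unweighted} to each reduced sample, obtaining $Z_i$ and $\Omega_i$. With high probability all the $\Omega_i$ hold, and $|\mathcal B|=o(n/m)$ by Theorem~\ref{thm:weights}. Therefore
$$\sum_{i\in\mathcal B}Z_i\le8|\mathcal B|+\sum_{i=1}^nZ_i\mathbf 1\{Z_i>8\}=o(n/m)+O(n/m^2)=o(n/m).$$
As $\|S_{(i)}^{-1}\|\le5nZ_i/m^2$, the last term of \eqref{eq:loo} is $o(n/m^2)$. By Lemma~\ref{lem:unweighted}, $\|S_{\mathbf 1}^{-1}\|\le(1+o(1))4n/m^2$. Letting $\eta\to0$ finishes the proof.
\end{proof}

\section{Adversarial radii}\label{sec:adv}

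We prove the three parts of Theorem~\ref{thm:adv} in turn. The model contains the distributions with elliptical directions of Randles \cite{Randles}.

\subsection{Choosing a center}

We use a minimum distance rule based on Sheppard's formula for quadrant probabilities. A related use of VC classes for scatter estimation appears in \cite{CGR}. For nonzero $\theta,\varphi$ and positive definite $M$, let $\angle_M(\theta,\varphi)$ be the angle between $M^{1/2}\theta$ and $M^{1/2}\varphi$. Define
$$F_z(\theta,\varphi)=\frac1n\#\{i:\ip\theta{x_i-z}>0,\ \ip\varphi{x_i-z}>0\},\qquad\Psi_M(\theta,\varphi)=\frac{\pi-\angle_M(\theta,\varphi)}{2\pi}.$$
Let $\Sigma_z$ be Tyler's M-estimator of the $x_i-z$. Put $\mathcal D(z)=\|F_z-\Psi_{\Sigma_z}\|_\infty$, with $\mathcal D(z)=\infty$ if $\Sigma_z$ does not exist. Let $\widehat z$ be any point with $\mathcal D(\widehat z)\le\inf\mathcal D+1/n$.

\begin{proof}[Proof of the first part of Theorem~\ref{thm:adv}]
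Let $t$ be a small constant multiple of $\eps$. Neither $F_\mu$ nor $\Sigma_\mu$ depends on the radii, and $\EE F_\mu=\Psi_\Sigma$. Intersections of two halfspaces have VC dimension $O(p)$. By the VC inequality \cite{Vershynin}, the bounded differences inequality and Theorem~\ref{thm:LR}, with probability at least $1-e^{-cnt^2}$ we have
$$\|F_\mu-\Psi_\Sigma\|_\infty\le t\qquad\text{and}\qquad\err(\Sigma_\mu)\le t.$$
Assume this. A linear map of condition number $1+O(t)$ changes angles by $O(t)$. So $\mathcal D(\mu)\le Ct$, and hence $\mathcal D(\widehat z)\le Ct$.

Take $\varphi=\theta$. The halfspaces $\{\ip\theta{x-\mu}>0\}$ and $\{\ip\theta{x-\widehat z}>0\}$ each contain a fraction $\frac12\pm Ct$ of the sample. They are nested, so they disagree on at most $2Ctn$ samples. This holds for every $\theta$, so $\|F_{\widehat z}-F_\mu\|_\infty\le4Ct$. By the triangle inequality, $\|\Psi_{\Sigma_{\widehat z}}-\Psi_\Sigma\|_\infty=O(t)$.

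Let $e,f$ be orthonormal eigenvectors of $\Sigma^{-1/2}\Sigma_{\widehat z}\Sigma^{-1/2}$ for its largest and least eigenvalues, and take $\theta,\varphi=\Sigma^{-1/2}(e\pm f)$. Their angle for $\Sigma$ is $\pi/2$. Their angle for $\Sigma_{\widehat z}$ has cosine $(\kappa-1)/(\kappa+1)$, where $\kappa=\kappa(\Sigma_{\widehat z})$. Thus $\kappa=1+O(t)$. Both shapes have trace $p$, so $1$ lies between these two eigenvalues, and $\err(\Sigma_{\widehat z})\le\kappa-1\le\eps$.
\end{proof}

\subsection{The threshold at twice the dimension}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:adv}]
We use the notation of \eqref{eq:sandwich}. Since $a$ is positive, $\dist(f,\RR a_J)\ge\min\{|f_+|,|f_-|\}$, where $f_\pm$ are the positive and negative parts of $f$. Let $T$ be the set of nonnegative unit vectors in $\RR^J$. By the symmetry $\theta\mapsto-\theta$, for all radii,
$$\min_{|\theta|=1}\dist(G_J^T\theta,\RR a_J)\ge\min_{|\theta|=1}\max_{f\in T}\ip f{G_J^T\theta}.$$
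The right side is a $1$-Lipschitz function of $G$. By Gordon's min-max inequality \cite{Gordon}, its mean is at least
$$\EE\max_{f\in T}\ip fg-\sqrt p=\sqrt{n'/2}-\sqrt p-o(\sqrt n),$$
where $g$ is standard Gaussian in $\RR^J$. By Gaussian concentration and the union bound, with high probability
\begin{equation}\label{eq:gordon}
\min_{|J|=n'}\ \min_{|\theta|=1}\dist(G_J^T\theta,\RR a_J)\ge\sqrt{n'/2}-\sqrt p-u_\eta-o(\sqrt n)
\end{equation}
for all radii. For small $\eta$ the right side is positive, because $\gamma<1/2$.

We check the hypothesis of Theorem~\ref{thm:exist}. A subspace of dimension $0<k<p$ contains at most $k<kn/q$ of the $y_i$, since the $g_i$ are in general position. Suppose a hyperplane contains $pn/q\ge n'$ of them, so that $\ip\theta{g_i}=\tau a_i$ for these indices, with $(\theta,\tau)\neq0$. Then $\theta\ne0$ because $a_i>0$, and this contradicts \eqref{eq:gordon}. So the estimator exists.

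Theorem~\ref{thm:weights} is uniform in the radii, so \eqref{eq:sandwich} applies. Combining it with \eqref{eq:gordon} and \eqref{eq:edges}, and letting $\eta\to0$, gives the bound on $\kappa(\hS)$.
\end{proof}

\begin{proof}[Proof of the third part of Theorem~\ref{thm:adv}]
Let $\mathcal H$ be the event that the $v_i$ lie in an open hemisphere. By Wendel's theorem \cite{Wendel}, $\Pr[\mathcal H^c]=\Pr[\Bin(n-1,1/2)\ge p]$. On $\mathcal H$, choose $\theta$, depending only on the $v_i$, with $\theta_p\ne0$ and all $\ip\theta{v_i}>0$. Put $\xi_i=v_i/\ip\theta{v_i}$. These points lie on one hyperplane, which we write as $\xi_{ip}=\ip\beta{\xi_i'}+\beta_0$; a prime denotes the first $p-1$ coordinates. Off $\mathcal H$, put $\xi_i=v_i$.

For parameters $\sigma>0$ and $(b,b_0)\in\RR^{p-1}\times\RR$, consider the data
$$x_i=b_0e_p+A\xi_i,\qquad A=\begin{pmatrix}I_{p-1}&0\\b^T&\sigma\end{pmatrix}.$$
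By the polar decomposition of $A$, this is an instance of the model with $\Sigma\propto AA^T$. The scale-invariant functional $\psi(M)=1/(M_{11}(M^{-1})_{pp})$ satisfies $\psi(\Sigma)=\sigma^2$. If $\kappa(\tS)\le K$, then $\psi(\tS)/\sigma^2\in[1/K,K]$.

Draw $\sigma^2$ uniformly from $\{(2K^2)^j:1\le j\le N\}$, so that a given $\tS$ can succeed for at most one value of $\sigma$. Independently draw $(b,b_0)$ uniformly from $[-L,L]^p$. On $\mathcal H$, the data are a function of the $\xi_i'$ and the vector $\sigma(\beta,\beta_0)+(b,b_0)$. Given the $v_i$ and $\sigma$, the total variation distance between the law of this vector and the uniform law on the cube tends to zero as $L\to\infty$. If it were exactly uniform, the data on $\mathcal H$ would be independent of $\sigma$. By dominated convergence, the average success probability is at most $\Pr[\mathcal H^c]+1/N+o(1)$ as $L\to\infty$. Now let $N\to\infty$.
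\end{proof}

\section{Linearization and weights for random unit vectors}\label{sec:random}

It remains to prove Theorems~\ref{thm:linear} and~\ref{thm:weights}.

\subsection{Probabilistic preliminaries}

Here $v_1,\dots,v_n$ are independent and uniform on $\Ess^{d-1}$, with $d\ge2$. The standard tools used below can be found in \cite{Vershynin}.

\begin{lem}\label{lem:maximal}
Fix real numbers $c_1,\dots,c_n$, let $\sigma^2=\sum c_i^2$, and let $u\ge d$. With probability at least $1-Ce^{-u}$,
$$\max_k\Big\|\sum_{i\le k}c_i(dv_iv_i^T-I_d)\Big\|\le C\big(\sigma\sqrt u+u\max_i|c_i|\big),\qquad\max_k\Big|\sum_{i\le k}c_i\sqrt d\,v_i\Big|\le C\sigma\sqrt u.$$
\end{lem}
\begin{proof}
For a unit vector $\theta$, the variables $\sqrt d\ip\theta{v_i}$ are centered and $O(1)$-subgaussian, and the variables $d\ip\theta{v_i}^2-1$ are centered and $O(1)$-subexponential. The inequalities of Hoeffding and Bernstein hold for maxima of partial sums, by Doob's inequality for the exponential submartingale. They give both bounds in the direction $\theta$ with failure probability at most $Ce^{-4u}$. Take a union bound over a $\frac14$-net of the sphere with at most $9^d$ points.
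\end{proof}

\begin{lem}\label{lem:sphere}
Let $\sqrt{d/n}\le t\le1$. With probability at least $1-Ce^{-nt^2}$, all of the following hold.
\begin{enumerate}
\item[(a)] $\|\frac dn\sum v_iv_i^T-I_d\|\le Ct$.
\item[(b)] For all $\xi\in[0,1]^n$, we have $\|\frac dn\sum\xi_iv_iv_i^T\|\le C\big(t^2+(\frac1n\sum\xi_i)^{1/2}\big)$.
\item[(c)] For all traceless symmetric $A$, we have $\frac1n\sum|v_i^TAv_i|\le C(t+d^{-1/2})\|A\|$.
\item[(d)] For all unit $\theta$ and $\delta>0$, at most $C(\delta+t)n$ indices have $\sqrt d\,|\ip\theta{v_i}|\le\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is Lemma~\ref{lem:maximal} with $c_i=1$ and $u=nt^2$.

For (b), apply that lemma to the indicator of each nonempty set $J$, with $k=|J|$ and $u=nt^2+2k\log(en/k)$. The failure probabilities sum to at most $Ce^{-nt^2}$. As $k\le u$, we get $\|\sum_Jdv_iv_i^T\|\le Cu\le Cn(t^2+\sqrt{k/n})$. For general $\xi$, write $\xi_i=\int_0^1\mathbf 1\{\xi_i>s\}\,ds$ and use concavity of the square root.

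For (c), let $\|A\|\le1$. Then $\EE(v_i^TAv_i)^2=2\tr A^2/(d(d+2))\le2/d$. By symmetrization and contraction, the expected supremum over $A$ of the deviation of $\frac1n\sum|v_i^TAv_i|$ from its mean is at most $\frac Cn\EE\|\sum\pm v_iv_i^T\|_1$, with independent random signs. This is at most $C\sqrt{d/n}$, because $\|\cdot\|_1\le\sqrt d\|\cdot\|_F$. The bounded differences inequality gives (c).

For (d), each of these slabs has probability at most $C\delta$, and slabs have VC dimension $O(d)$. Apply the VC and bounded differences inequalities.
\end{proof}

\subsection{Linearization with a free scale}

Order the fixed radii increasingly. For $s>0$ put
$$\alpha_i=\frac{r_i}{\sqrt{s+r_i^2}},\qquad\beta_i=\frac{\sqrt s}{\sqrt{s+r_i^2}},\qquad z_i=(\alpha_iv_i,\beta_i),\qquad b=\frac qn\sum_i\beta_i^2 .$$
Thus $z_i$ is the unit vector in the direction of $(r_iv_i,\sqrt s)$. The map $s\mapsto b$ is an increasing homeomorphism from $(0,\infty)$ onto $(0,q)$, and $q\ge3$. We use $b\in[\frac12,2]$ as the parameter in place of $s$.

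Let $\mathcal X$ be the space of matrices
$$X=\begin{pmatrix}A&h\\h^T&0\end{pmatrix},\qquad A=A^T,\quad\tr A=0,\quad h\in\RR^p,$$
with the norm $N(X)=\max\{\|A\|,|h|\}$. Let $\pi$ be the projection of symmetric $q\times q$ matrices onto $\mathcal X$ that takes the traceless part of the upper left block and sets the corner to zero. Then $\|X\|\le2N(X)$ and $N(\pi M)\le2\|M\|$. Define
$$M_b=\frac qn\sum_iz_iz_i^T,\qquad L_b(X)=\pi\Big(\frac qn\sum_i(z_i^TXz_i)\,z_iz_i^T\Big),$$
and let $A_b,h_b$ be the blocks of $\pi M_b$.

\begin{lem}[Contraction at every scale]\label{lem:contract}
Let $\sqrt{p/n}\le t\le c$. With probability at least $1-Ce^{-nt^2}$, for all $b\in[\frac12,2]$ and $X\in\mathcal X$,
\begin{gather}
\|M_b\|\le C,\qquad N(\pi M_b)\le Ct,\qquad\Big\|I_p+A_b-\frac pn\sum_iv_iv_i^T\Big\|\le Ct(t+p^{-1/2}),\label{eq:balance}\\
N(L_bX)\le\min\big\{0.9,\ C(t+p^{-1/2})^{1/4}\big\}\,N(X).\label{eq:contract}
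\end{gather}
\end{lem}
\begin{proof}
Assume the conclusions of Lemma~\ref{lem:sphere} with $d=p$. Uniformity in $b$ will come from summation by parts: if $(\rho_i)$ is a product of two monotone sequences with values in $[0,1]$, then in any normed space
\begin{equation}\label{eq:abel}
\Big\|\sum_i\rho_if_i\Big\|\le3\max_k\Big\|\sum_{i\le k}f_i\Big\| .
\end{equation}

\emph{Proof of \eqref{eq:balance}.} Let $\bar\beta_i$ be the value of $\beta_i$ at $b=2$, so that $\sum\bar\beta_i^4\le\sum\bar\beta_i^2=2n/q$. For $b\le2$, both $\alpha_i$ and $\beta_i/\bar\beta_i$ are monotone in $i$ and lie in $[0,1]$. Apply Lemma~\ref{lem:maximal} with $u=nt^2$, once with $c_i=\bar\beta_i$ and once with $c_i=\bar\beta_i^2$. By \eqref{eq:abel}, for all $b\le2$,
$$|h_b|=\Big|\frac qn\sum_i\alpha_i\beta_iv_i\Big|\le Ct,\qquad\Big\|\frac qn\sum_i\beta_i^2\Big(v_iv_i^T-\frac{I_p}p\Big)\Big\|\le C\Big(\frac t{\sqrt p}+t^2\Big).$$
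Since $A_b=\frac qn\sum(1-\beta_i^2)(v_iv_i^T-I_p/p)$, part (a) of Lemma~\ref{lem:sphere} gives the last two claims of \eqref{eq:balance}. The first holds because $M_b$ is positive semidefinite with bounded diagonal blocks.

\emph{The second bound in \eqref{eq:contract}.} Let $N(X)=1$, and put
$$\xi_i=z_i^TXz_i=\alpha_i^2v_i^TAv_i+2\alpha_i\beta_i\ip h{v_i}.$$
Then $|\xi_i|\le2$. By (a) and (c), $\frac1n\sum|\xi_i|\le C(t+p^{-1/2})$. By (b), $\|\frac qn\sum|\xi_i|v_iv_i^T\|\le\omega$, where $\omega=C(t+p^{-1/2})^{1/2}$. So the upper left block of $L_bX$ has norm at most $2\omega$. For the off-diagonal block and a unit vector $\theta$, Cauchy--Schwarz gives
$$\Big|\frac qn\sum_i\xi_i\alpha_i\beta_i\ip\theta{v_i}\Big|\le\sqrt b\,\Big(\frac qn\sum_i\xi_i^2\ip\theta{v_i}^2\Big)^{1/2}\le2\sqrt\omega.$$
This proves the second bound. It implies the first when $p$ exceeds an absolute constant $p_0$ and $t\le c$.

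\emph{The first bound for $p\le p_0$.} We have $\EE[(v^TAv)vv^T]=2A/(p(p+2))$, and odd moments of $v$ vanish. So the two blocks of $\EE L_bX$ are
$$\Big(\frac qn\sum_i\alpha_i^4\Big)\frac{2A}{p(p+2)}\qquad\text{and}\qquad\Big(\frac qn\sum_i\alpha_i^2\beta_i^2\Big)\frac{2h}p.$$
The factors multiplying $A$ and $h$ are at most $\frac{2q}{p(p+2)}\le\frac34$ and $\frac q{2p}\le\frac34$.

In a fixed basis, each entry of the linear map $L_b-\EE L_b$ is a bounded combination of boundedly many sums $\frac1n\sum\alpha_i^j\beta_i^{4-j}(f(v_i)-\EE f(v_i))$, where $f$ is a monomial of degree $j\le4$. By \eqref{eq:abel} and the maximal form of Hoeffding's inequality, with probability at least $1-Ce^{-nt^2}$ all these sums are at most $Ct$ in absolute value for all $b$. Hence $N(L_bX)\le\frac34+Ct\le0.9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Work on the event of Lemma~\ref{lem:contract}. Let $\rho=C_0t$, with $C_0$ so large that $N(\pi M_b)\le\rho/20$. On the compact convex set $\mathcal K=\{X\in\mathcal X:N(X)\le\rho\}\times[\frac12,2]$, define
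$$T=T(X,b)=\frac qn\sum_i\frac{z_iz_i^T}{z_i^T(I_q+X)^{-1}z_i},\qquad\Phi(X,b)=(\pi T,\ b+1-T_{qq}).$$
The coefficient $1/(z_i^T(I_q+X)^{-1}z_i)$ equals $1+z_i^TXz_i+O(\rho^2)$. Since $\|M_b\|\le C$,
\begin{equation}\label{eq:expand}
N(\pi T-\pi M_b-L_bX)\le C\rho^2,\qquad|T_{qq}-b|\le C\rho .
\end{equation}
For $t\le c$ this gives $N(\pi T)\le\rho/20+0.9\rho+C\rho^2\le\rho$ and $b+1-T_{qq}\in[\frac12,2]$. So the continuous map $\Phi$ sends $\mathcal K$ into itself, and by Brouwer's theorem it has a fixed point.

At the fixed point, $\pi T=X$ and $T_{qq}=1$. Thus $T=I_q+X+\lambda\diag(I_p,0)$ for some real $\lambda$. The definition of $T$ gives $\tr((I_q+X)^{-1}T)=q$. The upper left block of $(I_q+X)^{-1}$ has positive trace, so $\lambda=0$. Therefore $I_q+X$ solves Tyler's equation for the vectors $(r_iv_i,\sqrt s)$. By uniqueness and equivariance,
$$\hmu_0=\sqrt s\,h,\qquad S_0=s(I_p+A-hh^T).$$
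The first two claims follow from $N(X)\le\rho$. By \eqref{eq:expand} and \eqref{eq:contract}, $\|A-A_b\|\le Ct(t+p^{-1/2})^{1/4}$. Together with \eqref{eq:balance} and $|h|^2\le\rho^2$, this gives the third.
\end{proof}

\subsection{The Tyler weights}

None of the events used in this subsection involves the radii, which gives the uniformity claimed in Theorem~\ref{thm:weights}.

\begin{proof}[Proof of Theorem~\ref{thm:weights} for $\gamma<1$]
By Observation~\ref{obs:weights} and Cauchy--Schwarz, every $f\in E'$ satisfies $w_if_i^2\le\frac qn\sum_jw_jf_j^2$ for all $i$. Choose $i$ with $w_i=1$ and take $f=Pe_i$. Since $\sum_jP_{ij}^2=P_{ii}$,
\begin{equation}\label{eq:maxweight}
\sum_j(1-w_j)P_{ij}^2\le P_{ii}-\frac nqP_{ii}^2 .
\end{equation}
Each diagonal entry of $P$ is $\Bet(p/2,m/2)$, so all of them are $\gamma+o(1)$, uniformly. Hence the right side of \eqref{eq:maxweight} is $o(1)$.

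The off-diagonal part of any fixed row $k$ of $P$ is $\sqrt{P_{kk}(1-P_{kk})}$ times a uniform unit vector. Write that vector as a normalized Gaussian vector, and apply Hoeffding's inequality and a union bound over the rows. For each $\eta>0$ we find $c_\eta>0$, depending also on $\gamma$, such that with high probability every row has at most $\eta n$ entries of square less than $c_\eta/n$. Then \eqref{eq:maxweight} gives $\frac1n\sum(1-w_j)\le\eta+o(1)$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights} for $\gamma=1$]
The space $E^\perp$ is uniform of dimension $m$. Enlarging the probability space, we may take it to be the row space of a standard Gaussian $m\times n$ matrix $H$ with columns $h_i$. Let $\nu_i=h_i/|h_i|$. We apply Lemma~\ref{lem:sphere} to the $\nu_i$, with $d=m$ and $t=\sqrt{m/n}$.

Put $\zeta=Ha/|Ha|$, so that $E'^\perp=\{H^T\theta:\theta\perp\zeta\}$. Let $h_i'$ be the projection of $h_i$ onto $\zeta^\perp$. Normalize the weights so that the operator $B=\frac1n\sum w_i^{-1}h_i'h_i'^T$ on $\zeta^\perp$ has norm one. By Observation~\ref{obs:weights}, $h_i'\ne0$ and
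\begin{equation}\label{eq:dualtyler}
w_i=\frac{h_i'^TB^{-1}h_i'}{m-1},\qquad B=\frac{m-1}n\sum_i\omega_iu_iu_i^T,
\end{equation}
where $u_i=h_i'/|h_i'|$ and $\omega_i=1/(u_i^TB^{-1}u_i)\in(0,1]$.

We compare $u_i$ with $\nu_i$, uniformly in $\zeta$. Let $J=\{i:\ip\zeta{\nu_i}^2>m^{-1/2}\}$. By (a), $|J|\le2n/\sqrt m$. Then (b) gives
\begin{equation}\label{eq:J}
\frac mn\sum_{i\in J}\ip\zeta{\nu_i}^2=o(1).
\end{equation}
For a unit vector $\theta\perp\zeta$ we have
$$\ip\theta{u_i}^2-\ip\theta{\nu_i}^2=\ip\theta{u_i}^2\ip\zeta{\nu_i}^2 .$$
This is at most $2m^{-1/2}\ip\theta{\nu_i}^2$ for $i\notin J$, and at most $\ip\zeta{\nu_i}^2$ for $i\in J$. By (a), \eqref{eq:dualtyler} and \eqref{eq:J}, uniformly in such $\theta$,
\begin{equation}\label{eq:B}
\theta^TB\theta=1-\frac mn\sum_i(1-\omega_i)\ip\theta{\nu_i}^2+o(1).
\end{equation}

At a top eigenvector of $B$, the left side of \eqref{eq:B} is $1$, so $\frac mn\sum(1-\omega_i)\ip\theta{\nu_i}^2=o(1)$ there. By (d), $\frac1n\sum(1-\omega_i)\le C\delta+o(1)$ for each fixed $\delta>0$, so this average is $o(1)$. Now (b) and \eqref{eq:B} show that $\theta^TB\theta=1+o(1)$ for all unit $\theta\perp\zeta$. By \eqref{eq:dualtyler}, $w_i=(1+o(1))|h_i'|^2/m$ uniformly in $i$.

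On the other hand, $Q'_{ii}=h_i'^T(\sum_jh_j'h_j'^T)^{-1}h_i'$, and $\|HH^T/n-I_m\|=o(1)$ by \eqref{eq:DS}. So, uniformly in $i$,
$$w_i^*=(1+o(1))\frac{|h_i'|^2}m=(1+o(1))\frac{|h_i|^2}m\big(1-\ip\zeta{\nu_i}^2\big).$$
This proves the first claim. If $w_i^*<1-\eta$, then $|h_i|^2<(1-\eta/3)m$ or $\ip\zeta{\nu_i}^2>\eta/3$. The expected number of indices of the first kind is at most $ne^{-c\eta^2m}=o(n/m)$. Those of the second kind lie in $J$ for large $m$, so by \eqref{eq:J} there are $o(n/m)$ of them.
\end{proof}

\appendix

\section{Nearly square Wishart matrices}\label{sec:wishart}

The fluctuations of the least eigenvalue in this regime are studied by Li, Valk\'o and Xu \cite{LVX}. We need only its first-order behavior, together with a moment bound, and give a direct proof.

\begin{proof}[Proof of Lemma~\ref{lem:wishart}]
By Silverstein's bidiagonal model \cite{Silverstein}, $G$ has the same singular values in law as the $p\times p$ upper bidiagonal matrix $B$ with $B_{ll}=U_l$ and $B_{l,l+1}=-V_l$. Here $U_l$ and $V_l$ are independent chi variables with $m+l$ and $l$ degrees of freedom. The inverse is upper triangular, with
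$$(B^{-1})_{ij}=\frac{V_i\cdots V_{j-1}}{U_i\cdots U_j}\qquad(i\le j).$$

\emph{Upper bound.} Put $d_l=\sqrt{m+l-2k}$ and $e_l=\sqrt{l+k}$, so that $d_l>e_l$ for large $m$. We have
$$\EE V_l^{2k}=\prod_{j=0}^{k-1}(l+2j)\le e_l^{2k},\qquad\EE U_l^{-2k}=\prod_{j=1}^k(m+l-2j)^{-1}\le d_l^{-2k}.$$
Let $B_0$ be the bidiagonal matrix with $d_l,e_l$ in place of $U_l,V_l$. By independence, the $L^{2k}$ norm of each entry of $B^{-1}$ is at most the corresponding entry of $B_0^{-1}$. Expanding the trace and using H\"older's inequality,
$$\EE\|W^{-1}\|^k\le\EE\tr(BB^T)^{-k}\le\tr(B_0B_0^T)^{-k}\le\|B_0^{-1}\|^{2k-2}\|B_0^{-1}\|_F^2 .$$
All row and column sums of $B_0$ are at least $\delta=d_p-e_p$. Since $B_0^{-1}$ has nonnegative entries, its row and column sums are at most $1/\delta$, and so $\|B_0^{-1}\|\le1/\delta$. The entries in column $j$ are at most $1/d_j\le j^{-1/2}$. As $\delta\le m/(2\sqrt p)$, we get $\|B_0^{-1}\|_F^2\le2\sqrt p/\delta\le m/\delta^2$. Thus the $L^k$ norm of $\|W^{-1}\|$ is at most $m^{1/k}\delta^{-2}=(1+o(1))4n/m^2$. Since $k\to\infty$, Markov's inequality gives the same bound in probability.

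\emph{Lower bound.} Fix $K>2$ and let $L=\lceil Kn/m\rceil=o(n)$. The logarithm of a chi variable with $l$ degrees of freedom has mean $\frac12\log l+O(1/l)$ and variance $O(1/l)$. So, uniformly for $p-L<i\le j\le p$, the variable $\log(B^{-1})_{ij}$ has mean $-\frac12\log n-\frac{(j-i)m}{2n}+o(1)$ and variance $o(1)$. Hence the ratios
$$\rho_{ij}=\sqrt n\,e^{(j-i)m/(2n)}(B^{-1})_{ij}$$
satisfy $\EE(1-\rho_{ij})_+=o(1)$ uniformly. Test $B^{-1}$ on the indicator vector of the last $L$ coordinates. By Markov's inequality,
$$\|B^{-1}\|\ge\frac{1-o(1)}{L\sqrt n}\sum_{p-L<i\le j\le p}e^{-(j-i)m/(2n)}\ge\Big(1-\frac2K-o(1)\Big)\frac{2\sqrt n}m .$$
Let $K\to\infty$.
\end{proof}

\section{The Hettmansperger--Randles estimator}\label{sec:hr}

We use radii on widely separated scales. The location equation then forces about $\sqrt n$ samples to be seen in a single direction, which the shape equation cannot absorb.

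We need one result of Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite[Theorem 1 and Remark 2]{ALPT}. Suppose $n$ independent vectors in $\RR^N$ have norms $O(\sqrt N)$, and their marginals in all unit directions have subexponential norm $O(1)$. Then, with probability at least $1-2e^{-c\sqrt N}$, the matrix with these columns has norm $O(\sqrt N+\sqrt n)$.

Apply this to the vectors $pv_iv_i^T-I_p$ in the space of traceless symmetric matrices. Their norms are at most $p$. Their marginals are $pv_i^TXv_i=\EE[g_i^TXg_i\mid v_i]$, which have subexponential norm $O(\|X\|_F)$ by Jensen's inequality. So with probability at least $1-2e^{-cp}$,
\begin{equation}\label{eq:alpt}
\sum_i(v_i^TXv_i)^2\le C(1+n/p^2)\|X\|_F^2\qquad\text{for all traceless symmetric }X.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hr}]
Take $\mu=0$ and $\Sigma=I_p$. Let $\log r$ be uniform on an interval so long that, with probability at least $0.99$, the ordered radii satisfy $r_{i+1}\ge n^4r_i$. Order the sample by radius; the $v_i$ remain independent and uniform. The variable $|\sum v_i|^2$ has mean $n$ and variance at most $2n^2/p$. By Chebyshev's inequality and Lemma~\ref{lem:maximal} with $u=p$, for large $p$ we have, with probability at least $0.9$, the separation of the radii, \eqref{eq:alpt}, and
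\begin{equation}\label{eq:hrevent}
\Big|\sum_iv_i\Big|\ge\frac{\sqrt n}2,\qquad\max_j\Big\|\sum_{i\ge j}\Big(v_iv_i^T-\frac{I_p}p\Big)\Big\|\le C\sqrt{n/p}.
\end{equation}

On this event, suppose that $(z,\tS)$ solves \eqref{eq:hr} with error less than $\rho=c_0\min\{1,p/\sqrt n\}$, where $c_0$ is a small constant. Let $A$ be the positive multiple of $\tS^{-1/2}$ with $\tr A^2=p$. Then $A^2=I_p+X$ with $\tr X=0$ and $\|X\|\le3\rho$. Let $k$ be the number of radii below $|z|/n^2$. By the separation of the radii,
$$u_i=-\frac{Az}{|Az|}+O(n^{-2})\quad(i\le k),\qquad u_i=\frac{Av_i}{|Av_i|}+O(n^{-2})\quad(i\ge k+2).$$

If $k\ge1$, evaluate the shape equation in the direction $Az/|Az|$. By \eqref{eq:hrevent},
$$\frac np\ge k+\frac{n-k-1}p-C\sqrt{\frac np}-\frac{6\rho n}p-O(1/n).$$
Since $\rho n/p\le c_0\sqrt n$, we get $k+2\le\sqrt n/10$ for large $p$ and small $c_0$. This also holds if $k=0$.

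The location equation now gives $|\sum_{i\ge k+2}v_i/|Av_i||\le2(k+2)$. Put $\xi_i=1/|Av_i|-1$, so that $|\xi_i|\le|v_i^TXv_i|$. By \eqref{eq:hrevent}, \eqref{eq:alpt} and $\|X\|_F\le3\rho\sqrt p$,
$$\Big|\sum_{i\ge k+2}\xi_iv_i\Big|\le C\sqrt{\frac np}\,\Big(\sum_i\xi_i^2\Big)^{1/2}\le C\rho\sqrt n\,\Big(1+\frac{\sqrt n}p\Big)\le2Cc_0\sqrt n .$$
Therefore $|\sum_iv_i|\le3(k+2)+2Cc_0\sqrt n<\sqrt n/2$, contradicting \eqref{eq:hrevent}.
\end{proof}

The proof uses only $|u_{k+1}|\le1$ about the index $k+1$. So it also covers conventions that allow $z$ to be a sample point and assign that point any vector $u_i$ in the unit ball.

\end{document}
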